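\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\kk{\Bbbk}

\begin{document}

\title[Gorenstein monomial curves in five-space]
{Irreducible binomial ideals and Gorenstein monomial curves in five-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each coordinate hyperplane cuts a Gorenstein monomial curve in a scheme
defined by an irreducible binomial ideal.  For a curve in five-space we
show that one of these five ideals has a cogenerator whose exponent
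vectors lie in a plane, where they form one of a short list of shapes.
We deduce that a symmetric numerical semigroup with five generators has
at most $13$ minimal relations.  The bound is attained.  This solves
the first open case of a problem of Bresinsky [1975], with the exact
constant, and removes the hypothesis from his theorem of 1979.  The
same bound holds for simplicial Gorenstein toric ideals of
codimension~$4$ in every dimension.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

An irreducible monomial ideal is generated by powers of variables.
Irreducible binomial ideals are far less uniform.  Eisenbud and
Sturmfels asked how to describe them combinatorially, and whether every
binomial ideal is an intersection of them \cite[Problem~7.5]{ES96}.
Kahle, Miller, and O'Neill answered the latter question in the negative
\cite{KMO}.  In their theory a component is controlled by its
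cogenerator, a class of monomials lying in the socle.

The classical irreducible binomial ideals come from curves.  The
monomial curve of a numerical semigroup $\langle n_1,\dots,n_e\rangle$
is Gorenstein exactly when the semigroup is symmetric \cite{Kunz}.  In
that case, setting any one variable to zero turns the ideal of the curve
into an irreducible binomial ideal with the same number of generators.
How far these can be from the monomial case is a long-standing problem.

\begin{question}[Bresinsky \cite{Br75}; see {\cite[Section~4]{MoSa}}]\label{q:main}
Let $\mathcal S(e)$ be the supremum of the number of minimal relations
of a symmetric numerical semigroup with $e$ generators.  Is
$\mathcal S(e)$ finite, and what is its value?
\end{question}

Herzog proved $\mathcal S(3)=2$ \cite{Herzog}, and Bresinsky proved
$\mathcal S(4)=5$ \cite{Br75}.  Without symmetry there is no bound once
$e\ge4$ \cite{Br75b}.  For $e=5$, Bresinsky obtained the sharp bound
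$13$ under the extra hypothesis that $n_i+n_j=n_h+n_k$ for four distinct
indices \cite{Br79}.  The recent problem list \cite{MoSa} records even
the finiteness of $\mathcal S(5)$ as open; see also the
survey~\cite{Stamate}.  We determine $\mathcal S(5)$.

\begin{thm}\label{t:main}
Let $L\subset\ZZ^5$ be a lattice of rank $4$ with $L\cap\NN^5=\{0\}$,
and let $\kk$ be a field.  If $\kk[x_1,\dots,x_5]/I_L$ is Gorenstein,
then the lattice ideal $I_L$ is generated by at most $13$ binomials.
In particular, $\mathcal S(5)=13$.
\end{thm}

The proof compares the cogenerators of the five irreducible ideals.
Their exponent vectors are the lattice points inside the five facets of
a lattice-free simplex.  There are $16$ classes of lattice points
modulo~$2$, and no two facets share a class.  So some facet meets at
most three classes, and such a facet has one of a few shapes
(Lemma~\ref{l:shapes}).  What happens next depends on whether the facet
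contains a \emph{balanced line}, that is, three collinear points whose
step has two positive and two negative entries.  If it does not, the
count reduces to a triangle (Proposition~\ref{p:pure}).  If it does,
the line matches points of the other four facets in pairs, and a second
parity count forces some of these matchings to be unique
(Lemma~\ref{l:count}).  That either yields the bound
(Propositions~\ref{p:collinear} and~\ref{p:opposite}) or leaves a single
pattern, which cannot occur in four facets at once
(Section~\ref{s:bound}).

Two of the ideas are borrowed.  The link between Frobenius numbers and
lattice-free simplices is due to Scarf and Shallcross \cite{SS}, and the
points on the facets are, up to a shift, the rows of Moscariello's
RF-matrices \cite{Mos}.  Counting boundary points modulo~$2$ is the
argument used by Doignon, Bell, and Scarf to bound the number of facets
of a maximal lattice-free polyhedron \cite{Doignon,Bell,Scarf}.

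\subsubsection*{Note on prerequisites}
Apart from basic facts about lattice ideals and monomial ideals, for
which \cite{ES96,cca} suffice, the proof is self-contained.  It uses
neither Bresinsky's theorems nor machine computation.

\section{Preliminaries}\label{s:prelim}

Fix $L$ as in Theorem~\ref{t:main}, with $R=\kk[x_1,\dots,x_5]/I_L$
Gorenstein, and let $\rho$ be the minimal number of generators of~$I_L$.
Let $S$ be the image of $\NN^5$ in $G=\ZZ^5/L$, generated by the images
$n_1,\dots,n_5$ of the unit vectors.  Thus $R=\kk[S]$.  Since $L$ is
orthogonal to a positive vector, each element of $S$ has finitely many
preimages in~$\NN^5$.  We identify monomials with their exponent
vectors.  The notation $\mu<Y$ means strict inequality in every
coordinate.

\begin{lemma}\label{l:symmetry}
There is $F\in G$ such that $z\in S$ if and only if $F-z\notin S$.
\end{lemma}
\begin{proof}
The set $A=\{w\in S\mid w-n_5\notin S\}$ indexes a basis of $R/x_5R$ and
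represents each class of the finite group $G/\ZZ n_5$ once.  The socle
of $R/x_5R$ is simple, so there is $w_0\in A$ with $w_0-A=A$.  Put
$F=w_0-n_5$.  If $z=w+kn_5$ with $w\in A$, then
$F-z=(w_0-w)-(k+1)n_5$.
\end{proof}

\begin{defn}\label{d:facet}
Let $\Phi\subset\ZZ^5$ be the coset of $L$ consisting of the $Y$ such
that $Y-(1,\dots,1)$ maps to~$F$.  The \emph{$j$-th facet} is
$$P_j=\{Y\in\Phi\mid Y_j=0\text{ and }Y_i>0\text{ for }i\ne j\}.$$
\end{defn}

Because $F\notin S$, \emph{no point of $\Phi$ is positive}, meaning
positive in all five coordinates.  Nearly every contradiction below
consists of exhibiting such a point.  Each facet is finite, nonempty,
and \emph{convex}: it contains every point of $\Phi$ in its convex hull.

The image $\bar I_j$ of $I_L$ modulo $x_j$ is an irreducible binomial
ideal in four variables.  Its cogenerator is the class of the monomials
$\prod_{i\ne j}x_i^{Y_i-1}$ for $Y\in P_j$.  As $x_j$ is a
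nonzerodivisor on~$R$, each $\bar I_j$ has exactly $\rho$ minimal
generators.

Until Section~\ref{s:bound} we study one facet, numbered so that it is
$P=P_5$, and write $\bar I=\bar I_5$.  We usually display only the first
four coordinates of a vector.  For $g\in L$, the monomials $g^+$ and
$g^-$ are the positive and negative parts of these four coordinates.

\begin{defn}\label{d:alive}
For $C\subseteq P$, a monomial $\mu\in\NN^4$ is \emph{$C$-alive} if
$\mu<Y$ for some $Y\in C$, and \emph{$C$-dead} otherwise.  When $C=P$ we
say \emph{alive} and \emph{dead}.  A \emph{tie} is a difference of two
points of~$P$.
\end{defn}

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item A monomial $\mu$ lies in $\bar I$ if and only if it is dead.
\item If $\mu$ is dead, there is $g\in L$ with $g_5<0$ and $g^+\le\mu$,
and with $g^-$ alive.  If $\mu$ is minimal among dead monomials, then
$g^+=\mu$.
\item If $g\in L$ and both $g^+$ and $g^-$ are alive, then $g$ is a tie.
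\end{enumerate}
\end{lemma}
\begin{proof}
Let $z\in S$ be the image of $\mu$.  Then $\mu\notin\bar I$ means
$z-n_5\notin S$, or equivalently $F+n_5-z\in S$.  This says that some
$Y\in\Phi$ has $Y>\mu$ and $Y_5\ge0$, and such a $Y$ lies in~$P$.  That
proves~(1).  For~(2), subtract from $\mu$ a preimage of $z$ in $\NN^5$
with largest fifth coordinate, and note that $g^+$ is dead.  For~(3),
we may assume $g_5\le0$.  If $g^+<Y\in P$, then $Y-g\in P$.
\end{proof}

\begin{defn}\label{d:line}
A \emph{line} in $P$ is a maximal collinear subset with at least three
points.  Its \emph{step} is the difference of consecutive points.  A
nonzero tie is \emph{balanced} if it has two positive and two negative
entries, and \emph{pure} otherwise; lines are named after their steps.
We orient a pure tie $t$ so that $t^+$ is a power of one variable.  The
\emph{tail} of a pure line $Y,Y+t,Y+2t,\dots$ consists of all its points
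but the first two.
\end{defn}

All of our upper bounds come from the following generating set.

\begin{lemma}\label{l:generators}
Obtain $C$ from $P$ by deleting the tails of some pure lines.  Let
$\Gamma$ be a set of differences of points of $C$ that includes the
steps of these lines, and suppose that some linear form $\lambda$ is
positive on~$\Gamma$.  Call a monomial \emph{standard} if it is
divisible by no $g^+$ with $g\in\Gamma$.  Then $\bar I$ is generated by
the binomials $x^{g^+}-x^{g^-}$, for $g$ a difference of points of~$C$,
and the standard minimal $C$-dead monomials.
\end{lemma}
\begin{proof}
The ideal $\bar I$ is spanned by the dead monomials and the differences
of monomials congruent modulo~$L$.  Replacing $g^+$ by $g^-$ lowers
$\lambda$, so the binomials of $\Gamma$ reduce every monomial to a
standard one.

Let $\mu$ be standard and $\mu<Y$, where $Y$ lies in a deleted tail with
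step $t$, and $t^+=x_r^{t_r}$.  Then $\mu_r<t_r<(Y-t)_r$, and $Y-t\ge Y$
in the other coordinates, so $\mu<Y-t$.  Hence a standard monomial is
alive exactly when it is $C$-alive.  If $\mu,\mu'$ are standard, alive,
and congruent, choose $Y,Y'\in P$ with $Y-\mu=Y'-\mu'>0$ and
$\lambda(Y)$ least.  If either point were in a deleted tail, then
$Y-t,Y'-t$ would be another such pair.  So $Y,Y'\in C$, and
$x^\mu-x^{\mu'}$ is a multiple of the binomial of $Y-Y'$.
\end{proof}

Differences $kg$ with $k\ge2$ may be omitted when $g$ is present.

\section{Parity and the shape of a cogenerator}\label{s:parity}

A \emph{class} is one of the $16$ cosets of $2L$ in~$\Phi$.

\begin{prop}\label{p:parity}
No class meets two facets.  A facet that is not collinear meets at least
three classes, and if it meets exactly three then it lies in a plane.
Hence either some facet is collinear, or at least four facets meet
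exactly three classes.
\end{prop}
\begin{proof}
The midpoint of congruent points of two different facets would be a
positive point of~$\Phi$.  A facet of dimension $d$ contains the
vertices of a $d$-simplex with no other point of $\Phi$, and these
$d+1$ vertices are pairwise incongruent.
\end{proof}

\begin{remark}
With four variables there are $8$ classes and four facets, so some facet
is collinear.  Its step is pure, and Lemma~\ref{l:generators} gives at
most five generators.  This recovers Bresinsky's bound
$\mathcal S(4)\le5$.
\end{remark}

For the rest of this section, $P$ is not collinear and meets exactly
three classes.  Let $T\subset L$ be the rank $2$ lattice parallel to its
plane.  The plane meets four classes, and we call the fourth one
\emph{missing}.  A line with step $v$ defines a \emph{height} in
$T/\ZZ v\cong\ZZ$, which is zero on the line.  A \emph{middle} point of
a line is one that is not an end point.

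\begin{lemma}\label{l:heights}
Fix a line in~$P$.  There is at most one point of $P$ at each nonzero
height.  If there are points at both heights $\pm1$, their midpoint is a
point of the line.  If there is a point at height $h\ge2$, then the line
has just one middle point $y$, and the point is $y+h(Z-y)$ with $Z\in P$
at height~$1$.  The same holds with heights negated.
\end{lemma}
\begin{proof}
The line meets both classes of even height, so all points of odd height
are congruent.  By convexity this gives the claims about heights $\pm1$.
Let $y$ be any middle point.  Choose coordinates with $y=(0,0)$ and
$v=(1,0)$ in which a given point of height $h\ge2$ is $(x,h)$ with
$0\le x<h$.  The triangle it spans with $(\pm1,0)$ contains $(0,1)$, and
also contains $(1,1)$ if $x>0$.  So $x=0$.  This cannot hold for two
adjacent choices of~$y$.
\end{proof}

\begin{lemma}\label{l:shapes}
The facet $P$ has one of the following shapes.
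\begin{enumerate}
\item A \emph{triangle}: three points.
\item A \emph{fan}: a line and one more point, the \emph{apex}.
\item A line and two more points $H\pm t$, with $H$ on the line.  This
is a \emph{tee} if $H$ is an end point and a \emph{cross} otherwise.
\item A \emph{pinwheel}: six points $a,\ b,\ c,\ 2a-b,\ 2b-c,\ 2c-a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Without a line, $P$ has one point in each class.  Otherwise fix a
longest line.  If all heights lie in $\{0,\pm1\}$, we are in case (2)
or~(3).  If not, the line is $y,y\pm v$, and by maximality the points on
one side are exactly $Z$ and $2Z-y$, while $2y-Z\notin P$.  If the other
side is empty, $P$ is a tee.  If not, it contains $\bar Z=2E-Z$ with
$E=y\pm v$.  Lemma~\ref{l:heights}, applied to the line $y,Z,2Z-y$,
excludes $2\bar Z-y$.  So $P$ is the pinwheel with $(a,b,c)=(y,E,Z)$.
\end{proof}

\begin{lemma}\label{l:signs}
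Suppose that $H$, $H+v$, $H\pm t\in P$, where $v,t$ is a basis of~$T$.
Then there are two coordinates in which $v$ is negative and $t$ has
opposite signs, and $H_r\le|v_r|+|t_r|$ in both.  Consequently:
\begin{enumerate}
\item Both lines of a cross are balanced, and $H_r\le|v_r|+|t_r|$ for
all $r\le4$.
\item A pure line that ends at the middle point of another line is
oriented away from that point.
\end{enumerate}
\end{lemma}
\begin{proof}
The points $H+v\pm t$ lie in the missing class, so each has a
nonpositive coordinate $r\le4$.  In that coordinate both $v$ and $\pm t$
are negative.  For (1), apply this to $-v$ as well.
\end{proof}

\begin{example}
It can happen that no facet is collinear.  Let $L$ consist of the
$u\in\ZZ^5$ with $\sum u_i=0$ and $3u_2+4u_3+6u_4+7u_5\equiv0\pmod{17}$.
Then $R$ is Gorenstein with $h$-vector $(1,4,7,4,1)$.  Four facets are
triangles, and $P_5$ is a fan with a pure line.
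\end{example}

\section{Facets without balanced lines}\label{s:pure}

We first count dead monomials for three points.  If $a,b,c\in\ZZ^4$ have
different entries in some coordinate, we record that coordinate by the
word listing them in decreasing order.

\begin{lemma}\label{l:table}
Suppose that each of three points $a,b,c\in P$ is the strict maximum in
some coordinate.  Let $s$ be the number of minimal $\{a,b,c\}$-dead
monomials that involve more than one variable.  Then $s\le7$ and some
edge of the triangle is pure, unless after relabeling the four
coordinates are
$$\text{\textup{(I)}}\quad abc,\ bca,\ cab,\ bac\qquad\text{or}\qquad
\text{\textup{(II)}}\quad acb,\ bca,\ cab,\ bac.$$
In type \textup{(I)}, $s=8$ and the only pure edge is $c-b$.  In type
\textup{(II)} no edge is pure.
\end{lemma}
\begin{proof}
For each variable of a minimal dead monomial there is a point excluded
by that variable alone, so at most three variables occur.  A pair of
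coordinates supports one monomial fewer than the number of maximal
elements in the projection to that pair.  A triple of coordinates
supports one monomial if it has three different strict minima, and none
otherwise.  Write $s=s_2+s_3$ accordingly.

First suppose that no two points share an entry.  Let $b$ be the point
that is largest twice.  Up to exchanging $a$ with $c$ there are seven
cases:
$$\begin{array}{l|c|c|c}
\text{words}&s_2&s_3&\text{pure edges}\\\hline
bac,\ bac,\ abc,\ cba&6&0&3\\
bac,\ bac,\ abc,\ cab&7&0&2\\
bac,\ bac,\ acb,\ cba&5&2&2\\
bac,\ bac,\ acb,\ cab&7&0&1\\
bac,\ bca,\ abc,\ cba&6&0&2\\
bac,\ bca,\ abc,\ cab&6&2&1\\
bac,\ bca,\ acb,\ cab&7&2&0
\end{array}$$
The last two rows are (I) and (II).

If two points share an entry, their edge is pure.  A small perturbation
does not decrease the contribution of any pair or triple, so we need
only consider degenerations of (I) and (II).  In these the words
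beginning with $a$ or $c$ keep their strict maximum.  The equalities
that remain possible are listed below, and each loses enough.

In (I), an equality of the last two letters of $abc$, $bca$, or $cab$
lowers~$s_3$.  Either equality in $bac$ lowers the contribution of its
pair with $cab$, and so does $b=c$ in $bca$.  In (II), by symmetry it
suffices to treat $acb$ and $bca$.  The equality $c=b$ in $acb$ lowers
both $s_3$ and the contribution of the pair $acb,bca$.  In $bca$, the
equality $c=a$ makes $s_3=0$, and $b=c$ lowers the contributions of its
pairs with $acb$ and with $cab$.
\end{proof}

\begin{prop}\label{p:pure}
If $P$ is not collinear, meets exactly three classes, and has no
balanced line, then $\rho\le13$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:signs}, $P$ is not a cross.  Suppose it is a pinwheel.
The steps $a-b$, $b-c$, $c-a$ sum to zero, and each has one positive and
at least two negative entries.  So their positive entries lie in three
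different coordinates, and the remaining coordinate is constant on~$P$.
Delete $2a-b$ and $2b-c$, and apply Lemma~\ref{l:generators} with
$\Gamma=\{a-b,b-c\}$.  The four remaining points need five binomials.
An intersection of $n$ irreducible artinian monomial ideals in three
variables has at most $2n+1$ minimal generators.  (This is Alexander
dual to the bound of $2r-5$ minimal second syzygies for an ideal
generated by $r$ monomials in three variables \cite[Chapters~3
and~5]{cca}.)  So there are at most $1+9$ minimal dead monomials.  Two
of them are powers of variables that are not standard.  Hence
$\rho\le5+8$.

In the other cases, deleting the tails of the lines leaves a triangle
$C=\{a,b,c\}$ whose points lie in different classes.  Since $a+b-c$ lies
in the missing class, $c_r\ge a_r+b_r$ for some~$r$, and similarly for
$a$ and~$b$.  So Lemma~\ref{l:table} applies.  Let $\Gamma$ consist of
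the steps of the lines, or of one pure edge if $P=C$ has one.  When
$\Gamma\neq\varnothing$, one of the four minimal $C$-dead powers of
variables is not standard, so $\rho\le3+3+s$.  It remains to treat types
(I) and~(II).

In type (II), $P=C$.  In type (I), any further points of $P$ have the
form $c+k(c-b)$ with $k>0$.  In both types no nonzero tie has a zero in
coordinate $1$, $3$, or~$4$.  The monomial
$x_2^{a_2}x_3^{b_3}x_4^{c_4}$ is minimal dead, so
Lemma~\ref{l:basic} gives a vector $g=(-q,a_2,b_3,c_4)$ in $L$ with
$q\ge0$ and $g_5<0$.  The point $b-g+c-a$ is positive in coordinates
$2,\dots,5$.  Therefore
\begin{equation}\label{eq:q}
q\le a_1-b_1-c_1.
\end{equation}

\emph{Type} (II).  By symmetry there is also $g'=(b_1,a_2,-p,c_4)$ in
$L$ with $0\le p\le c_3-a_3-b_3$.  Both parts of
$g'-g=(b_1+q,0,-b_3-p,0)$ are alive, yet it is not a tie.  So this type
does not occur.

\emph{Type} (I).  Here $c_3\ge a_3+b_3$ and $\Gamma=\{c-b\}$.  If
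equality holds, the minimal dead monomial $x_3^{a_3}x_4^{c_4}$ is not
standard, and $\rho\le13$.  Assume $c_3>a_3+b_3$.  Three minimal dead
monomials give vectors
$$g'=(c_1,a_2,b_3,-p),\quad f=(-u,-w,b_3,a_4),\quad f'=(-u',-w',a_3,c_4)$$
in $L$ with negative fifth coordinate and living negative part.  In
particular $0\le w,w'<b_2$.  By \eqref{eq:q} the positive part of
$g'-g=(c_1+q,0,0,-p-c_4)$ is alive.  Its negative part is thus dead, so
$p+c_4\ge b_4$.  Now $c-g'-f$ and $c-g'-f'$ are positive in coordinates
$2,\dots,5$, which forces $u=u'=0$.  The positive parts of
$$f-g=(q,-w-a_2,0,a_4-c_4)\quad\text{and}\quad f'-g=(q,-w'-a_2,a_3-b_3,0)$$
are $<a$, so their negative parts are dead.  That is,
$w,w'\ge b_2-a_2$, whence $|w-w'|<a_2$.  But then both parts of
$f'-f=(0,w-w',a_3-b_3,c_4-a_4)$ are $<a$, although it is not a tie.
This is a contradiction.
\end{proof}

\section{Balanced lines}\label{s:balanced}

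In this section and the next, $P$ is collinear or meets exactly three
classes, and we fix a balanced line in it, with step~$v$.  Renumber the
coordinates so that $v$ is positive in the \emph{odd} coordinates $1,3$
and negative in the \emph{even} coordinates $2,4$.  Measure coordinate
$r$ in units of $|v_r|$, so that
$$v=(1,-1,1,-1).$$
Exponents are now multiples of $1/|v_r|$.  We write $a^\flat$ for the
largest such multiple below~$a$.  This setting is symmetric under
exchanging $1$ with $3$, exchanging $2$ with $4$, and exchanging odd
with even while negating~$v$.

A middle point $y$ has $y_r>1$ for $r\le 4$.  A point $Z\in P$ off the
line has $Z\pm v\notin P$, by Lemma~\ref{l:heights}.  Hence
\begin{equation}\label{eq:small}
Z_i\le1\text{ for some odd }i,\quad\text{and}\quad Z_j\le1\text{ for some even }j.
\end{equation}

\begin{defn}\label{d:Q}
For $i$ odd and $j$ even, let $i'$ and $j'$ be the other odd and even
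index.  The \emph{upper} and \emph{lower corners} of $(i,j)$ at a middle
point $y$ are the monomials
$$x_i^{y_i}x_j^{y_j-1}\quad\text{and}\quad x_i^{y_i-1}x_j^{y_j}.$$
A point $Z\in P$ \emph{covers} a corner $\mu$ if $\mu<Z$.  Set
$$Q_{ij}=\{X\in P_i\mid X+v\in P_j\}.$$
A point $X\in Q_{ij}$ has $X_i=0$, $X_j=1$, and $X_5>0$.  Its \emph{box}
is the pair of positive numbers $(B_{i'},B_{j'})=(X_{i'},X_{j'}-1)$.
The sets $Q_{ij}$ and $Q_{i'j'}$ are \emph{opposite}.
\end{defn}

No point of the line covers a corner.  The minimal monomials that are
dead for the line are its corners and four powers of variables.

\begin{lemma}\label{l:exists}
Let $Y$ and $Y+v$ be on the line, and let $0\le p<Y_{i'}$ and
$0\le q<Y_{j'}-1$.  If $x_i^{Y_i}x_j^{Y_j-1}x_{i'}^px_{j'}^q$ is dead,
then some point of $Q_{ij}$ has box at least
$(Y_{i'}-p,\,Y_{j'}-1-q)$.  In particular, $Q_{ij}$ is not empty.
\end{lemma}
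\begin{proof}
Take $g$ as in Lemma~\ref{l:basic}(2) and put $X=Y-g$.  As neither $X$
nor $X+v$ is positive, $X_i=0$ and $X_j=1$.  For the last claim let $Y$
be a middle point and $(p,q)=(1,0)$, and use~\eqref{eq:small}.
\end{proof}

\begin{lemma}\label{l:singleton}
Suppose that $Q_{ij}=\{X\}$ is a singleton, and let $y$ be a middle
point.
\begin{enumerate}
\item $B_{i'}<y_{i'}$ if and only if the upper corner of $(i,j)$ is
covered.  In that case some point $Z$ covering it has
$Z_{i'}=y_{i'}-B_{i'}\le1$ and $Z_{j'}\ge y_{j'}-1$.
\item $B_{j'}<y_{j'}$ if and only if the lower corner of $(i,j)$ is
covered.  In that case some point $Z$ covering it has
$Z_{j'}=y_{j'}-B_{j'}\le1$ and $Z_{i'}\ge y_{i'}-1$.
\item Some point $A\in P$ has $A_{i'}\ge B_{i'}$ and $A_{j'}\ge B_{j'}$.
\item If $Q_{i'j'}$ is also a singleton, with box $(B_i,B_j)$, then
$B_r=y_r-1$ for some $r\le4$.
\end{enumerate}
\end{lemma}
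\begin{proof}
Suppose $B_{i'}<y_{i'}$.  Apply Lemma~\ref{l:exists} with $Y=y$,
$p=(y_{i'}-B_{i'})^\flat$, and $q=(y_{j'}-1)^\flat$.  Since $X$ is
unique, the monomial there is alive.  So some $Z$ covers the upper
corner and has $Z_{i'}\ge y_{i'}-B_{i'}$ and $Z_{j'}\ge y_{j'}-1$.  Here
$Z_{i'}\le1$ by~\eqref{eq:small}.  The point $X+Z-y$ is positive outside
coordinate $i'$, so $Z_{i'}=y_{i'}-B_{i'}$.  By symmetry, the
corresponding statement in (2) holds too.  In particular every box entry
satisfies $B_r\ge y_r-1$.  Conversely, if $Z$ is any point covering the
upper corner, then $X+Z-y$ is again positive outside coordinate $i'$, so
$B_{i'}<y_{i'}$.  This proves (1) and~(2).

If $x_{i'}^{B_{i'}^\flat}x_{j'}^{B_{j'}^\flat}$ were dead, the vector
$g$ of Lemma~\ref{l:basic}(2) would give a second point $X-g$ of
$Q_{ij}$.  This proves~(3).  For (4), let $Q_{i'j'}=\{X'\}$.  The point
$X+X'-y+v$ has positive fifth coordinate, and its other coordinates are
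the numbers $B_r-y_r+1$.
\end{proof}

\begin{lemma}\label{l:count}
At least one $Q_{ij}$ is a singleton.  If $P$ is not collinear, at least
two are.  Suppose moreover that no facet is collinear and that no two
singletons are opposite.  Then there are exactly two singletons, and
they share an index $s$.  The facet $P_s$ meets the missing class
of~$P$.  The facet indexed by the other coordinate of the same parity as
$s$ meets at least four classes.
\end{lemma}
\begin{proof}
Translation by $v$ splits the $16$ classes into $8$ pairs.  The line
occupies one pair.  If $P$ is not collinear, a second pair consists of
the third class of $P$ and the missing class.  A point of $Q_{ij}$ gives
a pair with one class meeting $P_i$ and the other meeting~$P_j$.  By
Proposition~\ref{p:parity}, these pairs differ from the two above and
differ for different $(i,j)$.  If $Q_{ij}$ is not a singleton, then by
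convexity it has two incongruent points, and so accounts for at least
two pairs.  The first two claims follow.

In the last situation the count is $2+1+1+2+2=8$.  The two sets that are
not singletons give four classes in the facet whose index they share.
The singletons give two classes of $P_s$, and the only class left to be
its third is the missing class of~$P$.
\end{proof}

\begin{prop}\label{p:collinear}
If some facet is collinear, then $\rho\le13$.
\end{prop}
\begin{proof}
Let the facet be $P$.  If it is not a balanced line, then deleting a
tail leaves at most two points, and Lemma~\ref{l:generators} gives
$\rho\le1+4+4$.  If it is a balanced line, take a singleton $Q_{ij}$ and
a point $A$ as in Lemma~\ref{l:singleton}(3).  No corner is covered, so
$A_{i'}\ge y_{i'}$ and $A_{j'}\ge y_{j'}$ for every middle point~$y$.
Thus $A$ is the only middle point.  So $\bar I$ is generated by one
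binomial, eight corners, and four powers of variables.
\end{proof}

\begin{example}\label{e:sharp}
The bound is attained, as Bresinsky knew \cite{Br79}.  Let
$(n_1,\dots,n_5)=(23,29,37,31,19)$.  The $19$ divisors of $120$ in
$\langle23,29,37,31\rangle$ are
$$0,23,29,31,37,46,52,54,58,60,62,66,68,74,83,89,91,97,120.$$
They are the least elements of $S$ in their residue classes modulo $19$,
so $S$ is symmetric.  The facet $P_5$ is the line through $(2,2,2,2)$
with step $(1,-1,1,-1)$.  The ideal $\bar I_5$ is minimally generated by
$x_1x_3-x_2x_4$ and the twelve cubic monomials divisible by neither of
its terms.
\end{example}

\begin{lemma}\label{l:oneline}
If $P$ is not a cross, it has only one balanced line.
\end{lemma}
\begin{proof}
Otherwise $P$ is a tee or a pinwheel, and we may take our line to start
at the middle point $H$ of a balanced line $H,H\pm t$.  Put $y=H+v$.
Since $H-v\notin P$, we may assume $H_1\le1$.  By Lemma~\ref{l:signs} we
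may also assume that $t$ has signs $(+,-,-,+)$.  Then $Z=H+t$ and
$\bar Z=H-t$ satisfy
$$Z_1<2H_1\le y_1,\quad Z_2\le1,\quad Z_3<H_3;\qquad
\bar Z_1<H_1,\quad\bar Z_4\le1.$$
In a pinwheel the remaining point is $2Z-y$ or $2\bar Z-y$.  It obeys
the same upper bounds as $Z$ or $\bar Z$, respectively.

The point $Z$ covers the lower corner of $(1,4)$, but no point covering
it has third coordinate at least $H_3=y_3-1$.  The point $\bar Z$ covers
the lower corner of $(3,2)$, but no point covering it has first
coordinate at least $H_1=y_1-1$.  By Lemma~\ref{l:singleton}(2), neither
$Q_{14}$ nor $Q_{32}$ is a singleton.  So $Q_{12}$ and $Q_{34}$ are.  Of
their four corners at $y$, only the upper corner of $(3,4)$ can be
covered, and only by points with first coordinate less than~$1$.  Hence
$B_r>y_r-1$ for all $r$, contradicting Lemma~\ref{l:singleton}(4).
\end{proof}

Suppose that $P$ is neither collinear nor a cross.  Then deleting the
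tails of its pure lines leaves a fan, with apex $Z_0$, say.  By
Lemma~\ref{l:shapes} the deleted points are of two kinds.
\begin{itemize}
\item[(a)] The reflection $2E-Z_0$ in an end point $E$ of the line.  By
Lemma~\ref{l:signs},\ it exceeds $E$ in just one coordinate, which is
odd if $E$ is the last point of the line and even if $E$ is the first.
\emph{Such a point covers no corner.}
\item[(b)] Points $y+k(Z_0-y)$ with $k\ge2$, where $y$ is the only
middle point and $Z_0-y$ is pure.
\end{itemize}

\section{Opposite singletons}\label{s:opposite}

Opposite singletons force $P$ into one of three configurations.  We
count generators for these first.

\begin{lemma}\label{l:fancount}
Suppose that deleting tails leaves the fan $C=\{y-v,y,y+v,Z\}$, where
$Z_1=1$, $Z_3\ge y_3+1$, $Z_2\ge y_2-1$, and $Z_4\ge y_4-1$.  Then
$\rho\le13$ in each of the following cases.
\begin{enumerate}
\item $Z_2\le y_2$ and $Z_4\le y_4$.
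\item $y_1\le2$, $Z_k\ge y_k+1$, and $Z_l\le1$, where $\{k,l\}=\{2,4\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\tau=y+v-Z$, so $\tau^+=x_1^{y_1}$ and $v^+=x_1x_3$.  We apply
Lemma~\ref{l:generators}, which requires four binomials.  A $C$-dead
monomial is divisible by one of the twelve minimal dead monomials $\mu$
of the line, and by $x_r^{Z_r}$ for some~$r$.  The three $\mu$ divisible
by $x_1^{y_1}$ will not be standard.

(1) Take $\Gamma=\{v,\tau,v-\tau\}$.  It contains the step of any pure
line, because Lemma~\ref{l:signs} excludes a reflection in $y-v$.  The
six monomials $x_l^{y_l+1}$, $x_1^{y_1-1}x_l^{y_l}$,
$x_3^{y_3-1}x_l^{y_l}$ with $l=2,4$ are $C$-dead.  The other three $\mu$
are divisible by $x_3^{y_3}$.  Their standard $C$-dead multiples are
divisible by one of the $C$-dead monomials $x_3^{Z_3}$,
$x_3^{y_3}x_2^{Z_2}$, $x_3^{y_3}x_4^{Z_4}$.  So $\rho\le4+6+3$.

(2) Take $\Gamma=\{v,\tau,\tau-v,\tau-2v\}$.  There are no points of
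kind~(b), so again $\Gamma$ contains the step of any pure line.  Now
$x_1^{y_1-1}x_l^{y_l}$ is divisible by $(\tau-v)^+$, and $x_l^{y_l+1}$
by $(\tau-2v)^+$.  The monomial $x_3^{y_3-1}x_l^{y_l}$ is $C$-dead.  Of
the six remaining $\mu$, three are divisible by $x_3^{y_3}$ and three by
$x_k^{y_k}$.  Their standard $C$-dead multiples are divisible by one of
the $C$-dead monomials
$$x_3^{Z_3},\quad x_k^{Z_k},\quad x_1x_k^{y_k},\quad x_3^{y_3}x_l^{Z_l},$$
or by $\mu x_l^{Z_l}$ for one of the last three~$\mu$.  So
$\rho\le4+1+4+3$.
\end{proof}

\begin{lemma}\label{l:crosscount}
Suppose that $P=\{y,y\pm v,y\pm t\}$ with $t=(t_1,-t_2,-1,t_4)$, where
$y_1=1+t_1$, $\min(t_1,t_2)=1$, and $0<t_4\le1$.  Then $\rho\le13$.
\end{lemma}
\begin{proof}
Take $\Gamma=\{v,t,v+t\}$, with positive parts $x_1x_3$,
$x_1^{t_1}x_4^{t_4}$, $x_1^{y_1}$.  The four binomials of $v$, $t$,
$v\pm t$ suffice.  Write $Z=y-t=(1,y_2+t_2,y_3+1,y_4-t_4)$.

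In coordinates $2,3,4$ we have $y+v\le Z$ and $y+t\le y-v$, so only
$Z$, $y$, $y-v$ matter for monomials without~$x_1$.  The minimal dead
ones are three powers of variables, at most one in $x_2,x_4$, two in
$x_3,x_4$, and at most one in all three variables.

Let $\mu$ be standard and minimal dead, with $\mu_1>0$.  Then
$\mu_1<y_1$, so the point excluded by $x_1$ alone is $Z$ or $y-v$, and
$\mu_1$ is $1$ or $t_1$ accordingly.  As $\mu\not<y$, we have
$\mu_r\ge y_r$ for some $r\in\{2,3,4\}$.  If $r=3$, then $x_1x_3$
divides~$\mu$.  If $r=4$, then $x_4$ excludes $Z$, so $\mu_1=t_1$ and
$t^+$ divides~$\mu$.  Hence $r=2$.  If $\mu_1=t_1$, then
$\mu=x_1^{t_1}x_2^{y_2}$.  If $\mu_1=1<t_1$, then $t_2=1$, and $\mu<Z$
in coordinates $2,3,4$.  So only $x_3$ can exclude $y-v$, and
$\mu=x_1x_2^{y_2}x_3^{y_3-1}$.  In total $\rho\le4+7+2$.
\end{proof}

\begin{prop}\label{p:opposite}
Suppose that $P$ is not collinear, meets exactly three classes, and has
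a balanced line.  If every balanced line in $P$ has two opposite
singletons, then $\rho\le13$.
\end{prop}
\begin{proof}
Work with a longest balanced line and a middle point~$y$.

\emph{Step 1: normal form.}  By Lemma~\ref{l:singleton}(4) and symmetry,
we may assume that $Q_{12}=\{W\}$ and $Q_{34}=\{X\}$, where
$$W=(0,1,B_3,B_4+1),\qquad X=(y_1-1,B_2+1,0,1).$$
Lemma~\ref{l:singleton}(1) gives $Z\in P$ off the line with
\begin{equation}\label{eq:Z}
Z_1=1,\quad Z_2\ge y_2-1,\quad Z_3>y_3,\quad Z_4>y_4-1.
\end{equation}
It also shows that $y+v$ is not a middle point, since that would force
$B_1\ge y_1$.  If $P$ is not a cross, then $Z=Z_0$.  Indeed, points of
kind (a) cover no corner, and a point of kind (b) with third coordinate
above $y_3$ has first coordinate below~$1$, by \eqref{eq:small}
for~$Z_0$.  Note that $v$ and $y-Z$ span~$T$.

\emph{Step 2: if $Z_2>y_2$, then}
\begin{equation}\label{eq:A}
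B_2=\max_{Y\in P}Y_2,\quad\text{\emph{attained at a point $A$ with} }A_1\ge y_1-1.
\end{equation}
Here $Z_4\le1$ and $y-Z$ is balanced.  So the only other possible point
off the line is a reflection $\bar Z=2(y+kv)-Z$.  It does not cover the
lower corner of $(3,2)$: its third coordinate would require $k\ge0$, and
its second $k<0$.  Thus $x_2^{y_2}x_3^{y_3-1}x_4^{Z_4}$ is dead.  By
Lemma~\ref{l:exists} some $X^\circ\in Q_{32}$ has box at least
$(y_1-1,y_4-Z_4)$.  Neither $X^\circ+Z-y$ nor $X^\circ+Z-y+v$ is
positive, so equality holds:
$$X^\circ=(y_1-1,\,1,\,0,\,y_4+1-Z_4).$$
The vector $X-X^\circ=(0,B_2,0,Z_4-y_4)$ is not a tie, because
coordinates $1$ and $3$ are linearly independent on~$T$.  Its negative
part is alive, so $x_2^{B_2}$ is dead.  Now \eqref{eq:A} follows from
Lemma~\ref{l:singleton}(3).

\emph{Step 3: the line has three points.}  Suppose $y-2v\in P$.  Apply
Lemma~\ref{l:singleton}(4) at the middle point $y-v$.  Since
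$B_1,B_3\ge y_r-1$ in their coordinates $r$, we get $B_2=y_2$ or
$B_4=y_4$.  Lemma~\ref{l:singleton}(2) then gives $Z'\in P$ with,
respectively,
\begin{align*}
&Z'_2=1,\quad Z'_3>y_3-2,\quad Z'_4>y_4+1;\qquad\text{or}\\
&Z'_1>y_1-2,\quad Z'_2>y_2+1,\quad Z'_3\ge y_3-2.
\end{align*}
If $Z'\ne Z$, then $Z+Z'=2(y+kv)$ by Lemma~\ref{l:heights}.  The third
coordinate gives $k\ge0$, while the fourth or the second gives $k<0$.
So $Z'=Z$.  In the first case $X+Z-y+v$ is positive, which is absurd.
In the second case $2<y_1<3$, and Step~2 applies.  The point $A$ has
$A_2\ge y_2+2$ and $A_1\ge y_1-1>1$, so it is neither $Z$ nor on the
line.  If $A=2(y+kv)-Z$, then its second coordinate gives $k\le-2$, and
so $A_1\le2y_1-5<y_1-1$.  This is a contradiction.

From now on, either $P=\{y,y\pm v,Z,2y-Z\}$ is a cross, or $2y-Z\notin P$
and so $Z_r\ge2y_r$ for some~$r$.  By \eqref{eq:small} there are three
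cases.

\emph{Step 4: $Z_2\le y_2$ and $Z_4\le y_4$.}  Then $y-Z$ is not
balanced, so $P$ is not a cross, and $Z_3\ge2y_3$.
Lemma~\ref{l:fancount}(1) applies.

\emph{Step 5: $Z_2>y_2$.}  Write $t=y-Z=(t_1,-t_2,-t_3,t_4)$.  All $t_r$
are positive, $t_1=y_1-1$, and $t_4<1$.  A point of kind (a) exceeds its
end point only in coordinate $1$ or~$4$.  So the largest second and
third coordinates on $P$ are $y_2+\max(1,t_2)$ and $y_3+\max(1,t_3)$.
Put $u_r=\max(0,1-t_r)$, so that $B_2-Z_2=u_2$.  We use the lattice
vector
$$h=X+W+v-X^\circ-Z=(0,\ u_2,\ B_3-Z_3+1,\ B_4-y_4).$$
The lower corner of $(1,2)$ can be covered only by $Z$, and it is
covered exactly when $t_1<1$.  The upper corner is covered exactly when
$P$ is a cross and $t_2<1$, and then only by $y+t$.

Suppose $t_1<1$.  Then $B_4=t_4$, so $W-X^\circ=(-t_1,0,B_3,0)$.  This
is not a tie, as coordinates $2$ and $4$ are independent on~$T$.  Hence
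$x_3^{B_3}$ is dead, and $B_3=y_3+\max(1,t_3)$ by
Lemma~\ref{l:singleton}(3).  So $h=(0,u_2,1+u_3,-Z_4)$.  One of
$u_2,u_3$ vanishes: for a cross, $B_3\ge y_3$ gives $t_2\ge1$, and
otherwise $t_2\ge y_2$ or $t_3\ge y_3$.  Thus $h^+<y+v$ or $h^+<y$,
while $h^-<y$.  So $h$ is a nonzero tie with $h_1=0$.  But the first
coordinates on $P$ are $y_1$, $y_1\pm1$, $1$, and possibly one number
$2(y_1+k)-1$ with $|k|\le1$.  These are distinct because $1<y_1<2$, a
contradiction.

So $t_1\ge1$ and $B_4\ge y_4$.  Suppose that $P$ is a cross and $t_2<1$.
Then $B_3=t_3$, and $B_4\le y_4+1$ by Lemma~\ref{l:singleton}(3).  Both
parts of $h=(0,1-t_2,1-y_3,B_4-y_4)$ are $<y$, so $h$ is a tie.  The
only possible nonzero ties of the cross with first coordinate zero are
$\pm(v-t)$, whose third entry is $\pm(1+t_3)$.  But $y_3-1\le t_3$ by
Lemma~\ref{l:signs}, a contradiction.

Therefore $B_3\ge y_3$ too.  The point $y$ is the only point of $P$ that
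is at least $(y_3,y_4)$ in coordinates $3,4$, so $(B_3,B_4)=(y_3,y_4)$.
Now $h=(0,u_2,1-t_3,0)$ has both parts alive.  Coordinates $1$ and $4$
are independent on $T$, so $h=0$.  That is, $t_3=1$ and $t_2\ge1$.  If
$t_2>1$, then $A=Z$ in \eqref{eq:A}, and so $t_1=1$.  If $P$ is a cross,
Lemma~\ref{l:crosscount} applies.  If not, then $t_2\ge y_2>1$, so
$y_1=2$, and Lemma~\ref{l:fancount}(2) applies with $k=2$.

\emph{Step 6: $Z_4>y_4$.}  Then $Z_2\le1$, and $y-Z$ is balanced.  The
point $Z$ is the only one covering the lower corner of $(3,4)$.  By
Lemma~\ref{l:singleton}(2), $B_2=y_2-Z_2$ and $y_1\le2$.

Suppose that $P$ is not a cross.  The point
$X+Z-y=(0,1,Z_3-y_3,Z_4-y_4+1)$ lies in $Q_{12}$, so it is~$W$.  No
corner of $(1,2)$ is covered, so $Z_3\ge2y_3$ and $Z_4\ge2y_4$.
Lemma~\ref{l:fancount}(2) applies with $k=4$.

Suppose that $P$ is a cross, and put $t=y-Z$.  The point $y+t$, and no
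other, covers both corners of $(1,2)$.  So Lemma~\ref{l:singleton} gives
$|t_3|,|t_4|\le1$.  We already have $|t_1|,|t_2|\le1$, from $y_1\le2$
and~\eqref{eq:Z}.  Thus $|t_r|\le|v_r|$ for all~$r$.  Now run the whole
argument for the other line of the cross.  It either proves $\rho\le13$
or gives $|v_r|\le|t_r|$ for all~$r$.  In the latter case
$t=(1,1,-1,-1)$ and $y_1=2$, so Lemma~\ref{l:crosscount} applies after
exchanging coordinates $2$ and~$4$.
\end{proof}

\section{The bound of thirteen}\label{s:bound}

We return to the original integer coordinates and use all five facets.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose $\rho>13$.  By Proposition~\ref{p:collinear}, no facet is
collinear.  By Propositions~\ref{p:pure} and~\ref{p:opposite}, every
facet meeting exactly three classes has a balanced line without opposite
singletons.  There are at least four such facets, and by
Lemma~\ref{l:count} some facet meets four classes.  Renumber so that the
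latter is~$P_5$.

For $j\le4$, choose such a line in $P_j$.  Orient its step $v^j$ so that
the fifth coordinate $e_j$ is positive.  Let $s(j)$ index the other
positive entry of $v^j$, and let $N_j$ be the set of the two indices of
negative entries.  By Lemma~\ref{l:count}, the singletons of this line
belong to the pairs $\{s(j),r\}$ with $r\in N_j$, the sets belonging to
the pairs $\{5,r\}$ are not singletons, and $P_{s(j)}$ meets the missing
class of~$P_j$.  Let $d_j>0$ generate the group of fifth coordinates of
the lattice parallel to the plane of $P_j$.  Then $d_j$ divides~$e_j$.

Fix $j$ and $r\in N_j$.  Write $s=s(j)$ and $\beta=v^j_s$.  No point $Y$
of $P_r$ has both $Y_5>e_j$ and $Y_s>\beta$, for $Y-v^j$ would be
positive.  The singleton gives $W\in P_r$ with $W_s=\beta$ and
$W_5>e_j$.  The pair $\{5,r\}$ gives two points $V,V'\in P_r$, with no
lattice point between them, whose fifth coordinates equal $e_j$ and
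whose $s$-th coordinates exceed~$\beta$.  Hence the triangle $VV'W$
contains no other point of $\Phi$, and its edges generate the lattice
parallel to~$P_r$.  It follows that
\begin{equation}\label{eq:rows}
W_5-e_j=d_r,\qquad\text{and}\qquad Y_5\equiv e_j\pmod{d_r}\ \text{ for all }Y\in P_r.
\end{equation}

Now $W_5-e_j$ is the entry in coordinate $5$ of the box of this
singleton.  Let $y$ be a middle point of the line in~$P_j$.  By
Lemma~\ref{l:singleton}(1), either $d_r\ge y_5>e_j\ge d_j$, or
\begin{equation}\label{eq:last}
d_r=y_5-Z_5\quad\text{for some }Z\in P_j\text{ off the line with }
Z_5\le e_j\text{ and }Z_s>y_s.
\end{equation}
In both cases $d_r\ge d_j$, and equality requires \eqref{eq:last}.

The four pairs $\{j,s(j)\}$ cannot exhaust the six pairs in
$\{1,2,3,4\}$.  So we may choose $j$ and $r$ with $r\in N_j$ and
$j\in N_r$.  Then $d_r=d_j=d$, and \eqref{eq:last} holds.  By
\eqref{eq:rows} with $j$ and $r$ exchanged, all fifth coordinates on
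$P_j$ are congruent to $e_r$, hence to $0$, modulo~$d$.  In particular
the point $y-v^j$ has $y_5-e_j\ge d$.  So \eqref{eq:last} gives
$Z_5=e_j$.

Since $y_5-Z_5=d$, the vector $Z-y$ is primitive, so $Z$ has height
$\pm1$ by Lemma~\ref{l:heights}.  Thus $Z-v^j$ lies in the missing class
of~$P_j$, and it is congruent to a point of $P_s$.  Its coordinates $j$
and $5$ vanish, and its other three coordinates are positive.  The
midpoint of these two congruent points is a positive point of~$\Phi$.
This contradiction shows that $\rho\le13$.

The ideal of a numerical semigroup is a lattice ideal, and its minimal
generators correspond to minimal relations.  So $\mathcal S(5)\le13$,
and Example~\ref{e:sharp} gives equality.
\end{proof}

\begin{cor}\label{c:simplicial}
Let $I$ be the toric ideal of a positive simplicial affine semigroup of
any dimension.  If $I$ is Gorenstein of codimension $4$, then its Betti
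numbers are at most $(1,13,24,13,1)$.  In particular, this holds for
Gorenstein monomial curves in $\mathbb A^5$ and arithmetically
Gorenstein monomial curves in $\mathbb P^5$.
\end{cor}
\begin{proof}
Let $x_1,\dots,x_d$ be variables on the $d$ extremal rays, and choose a
positive grading in which they have equal degrees.  They form a regular
sequence on the quotient ring.  Setting them all equal therefore
preserves the Betti numbers, and yields a one-dimensional Gorenstein
ring in five variables, defined by differences of monomials.  There
$x_d$ is a nonzerodivisor, and each variable has a power equal to a
power of~$x_d$.  So the new ideal is a lattice ideal
\cite[Corollary~2.5]{ES96}, and Theorem~\ref{t:main} gives $\rho\le13$.
By self-duality the Betti numbers are $(1,\rho,2\rho-2,\rho,1)$.
\end{proof}

Our argument does not settle Question~\ref{q:main} for $e\ge6$.  The
parity count does persist: some facet meets at most $2^{e-1}/e$ classes,
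which for $e=6$ means at most five.

\begin{prob}
Describe the cogenerators that meet at most five classes, and use them
to determine $\mathcal S(6)$.
\end{prob}

\end{document}
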